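\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\E}{\mathcal E}
\newcommand{\polya}{{\rm S}(\fa_\C)}
\renewcommand{\l}{\lambda}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded hypergeometric functions]{Weighted estimates for Cherednik operators and
bounded hypergeometric functions associated with root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
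\subjclass[2020]{Primary: 33C67; secondary: 43A90}
\keywords{Hypergeometric functions, spherical functions, root systems, Cherednik operators,
Helgason--Johnson theorem}

\begin{abstract}
A short proof is given of the theorem of Narayanan, Pasquale and Pusti that the Heckman--Opdam
hypergeometric function $\varphi_\l$ is bounded exactly when $\Re\l$ lies in the convex hull of the
Weyl group orbit of $\rho$, in which case $|\varphi_\l|\leq 1$. The asymptotic analysis of
Harish-Chandra expansions is replaced by an integration by parts against an explicit weight.
All root systems, positive multiplicities and complex spectral parameters are treated at once.
\end{abstract}

\maketitle

\section*{Introduction}

Heckman and Opdam (\cite{HO}, \cite{Opdam}) attach a family of hypergeometric functions
$\varphi_\l$, $\l\in\fa_\C^*$, to a Euclidean space $\fa$, a root system $\Sigma\subset\fa^*$ with
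Weyl group $W$, and a positive multiplicity function $m$. When these data come from a Riemannian
symmetric space of the noncompact type, the $\varphi_\l$ are its spherical functions, and Helgason
and Johnson \cite{HeJo} determined which of them are bounded. Let $\rho$ be the half-sum of the
positive roots counted with multiplicities, and let $C(\rho)$ be the convex hull of $W\rho$. Then
\[
\varphi_\l \text{ is bounded}\quad\Longleftrightarrow\quad \l\in C(\rho)+i\fa^*
\quad\Longleftrightarrow\quad |\varphi_\l|\leq 1 \text{ on } \fa\,.
\]
Following partial results of R\"osler \cite{Ro}, these equivalences were proved for every triple
$(\fa,\Sigma,m)$ by Narayanan, Pasquale and Pusti \cite[Theorem 4.2]{NPP}. The purpose of this paper
is to give an elementary proof of their theorem, which is restated as Theorem \ref{thm:bdd}.

The hard part is to show that $\varphi_\l$ is unbounded when $\Re\l\notin C(\rho)$. For nonreal $\l$
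the function may oscillate, and one has to exclude cancellation. For generic $\l$ this can be read
off from the Harish-Chandra expansion, but the terms of that expansion have poles at other values
of $\l$. Sections 2 and 3 of \cite{NPP} locate and remove these poles, differentiate the series with
respect to $\l$, compute a leading coefficient, deduce from the product formula for the
$c$-function that it is nonzero, and estimate the remainder. We know of no other proof for general
multiplicities. Brennecken's version of the theorem for the nonsymmetric hypergeometric functions
$G_\l$ \cite{Br} takes this implication from \cite{NPP}. The positive integral representation of
$G_\l$ found by McSwiggen and Sahi \cite{MS}, and reproved by Langen \cite{La}, readily gives the
bound $|\varphi_\l|\leq 1$ on the tube, but positivity alone does not exclude cancellation.

Our method works directly with the first order equations $T_\xi G_\l=\l(\xi)G_\l$, where $T_\xi$ is
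a Cherednik operator. We multiply by $\overline{G_\l}$ and by a decaying weight, and integrate by
parts. The weight is $W$-invariant except for a factor $e^{-\eps\rho}$. This factor makes the
coefficients of the reflection terms decay away from the walls, so that these terms can be absorbed.
The outcome (Proposition \ref{prop:key}) is that
\[
\Re\l(\xi)\geq-\rho(\xi)\qquad\text{for all dominant $\xi$}
\]
whenever $G_\l$ is bounded, or merely satisfies a weighted $L^2$ condition. If $\varphi_\l$ is
bounded, the same integration by parts and some linear algebra produce a function $G_\nu$ satisfying
this condition, with $\nu\in W\l$ and $-\Re\nu$ dominant. For such $\nu$ the inequalities above say
that $\Re\nu\in C(\rho)$. The converse follows, along known lines, from a maximum principle and the
three lines theorem.

From the theory of Heckman and Opdam we use only the commutation relations of the Cherednik
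operators and the theorem that defines $G_\l$ and $\varphi_\l$. These are recalled in section
\ref{section:notation}. They are also assumed in \cite{NPP}, and they say nothing about growth.
No series expansion, $c$-function, integral transform or previously known estimate enters the
argument. The sources of the individual ideas are given where they are used and in Remark
\ref{rem:credit}.

\section{Notation and preliminaries}\label{section:notation}

We follow the conventions of \cite{NPP}. The root system $\Sigma$ spans $\fa^*$ and need not be
reduced, and $m_{w\a}=m_\a>0$ for $\a\in\Sigma$ and $w\in W$. Fix positive roots $\Sigma^+$, with
simple roots $\Pi$ and closed positive chambers $\overline{\fa^+}$ and $\overline{(\fa^*)^+}$. The
inner product is extended bilinearly to $\fa_\C^*$. We write
\[
\l_\a=\frac{\inner{\l}{\a}}{\inner{\a}{\a}}\,,\qquad r_\a\l=\l-2\l_\a\a\,,\qquad
\rho=\frac12\sum_{\a\in\Sigma^+}m_\a\a\,,\qquad
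\mu=\prod_{\a\in\Sigma^+}|2\sinh\a|^{m_\a}\,.
\]
Then $\rho_\a>0$ for all $\a\in\Sigma^+$. The group $W$ acts on functions by $(wf)(x)=f(w^{-1}x)$
and preserves the measure $d\mu=\mu(x)\,dx$. All integrals are over $\fa$, and $\|\cdot\|$ is the
norm of $L^2(\fa,d\mu)$.

Since $-\rho\in W\rho$, the set $C(\rho)$ is stable under $W$ and under $\theta\mapsto-\theta$.
We shall use the classical implication
\begin{equation}\label{eq:hull}
\theta\in\overline{(\fa^*)^+}\ \text{ and }\ \theta(\xi)\leq\rho(\xi)\ \text{ for all }
\xi\in\overline{\fa^+}\quad\Longrightarrow\quad\theta\in C(\rho)\,.
\end{equation}
Indeed, if $x=w\xi$ with $w\in W$ and $\xi\in\overline{\fa^+}$, then
$\theta(x)\leq\theta(\xi)\leq\rho(\xi)=(w\rho)(x)$. So no $x\in\fa$ separates $\theta$ from
$C(\rho)$.

\subsection{Cherednik operators}
For $\xi\in\fa$, the Cherednik operator is
\begin{equation}\label{eq:T}
T_\xi=\partial_\xi-\rho(\xi)+\sum_{\a\in\Sigma^+}\frac{m_\a\,\a(\xi)}{1-e^{-2\a}}\,(1-r_\a)\,.
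\end{equation}
It acts on $C^\infty(\fa)$, because each $(1-e^{-2\a})^{-1}(1-r_\a)$ does. The operators $T_\xi$
commute with one another and satisfy the graded Hecke algebra relation
\begin{equation}\label{eq:Hecke}
T_\xi\, r_\a=r_\a\, T_{r_\a\xi}-2\rho_\a\,\a(\xi)\,,\qquad\a\in\Pi\,,
\end{equation}
where $2\rho_\a=m_\a+2m_{2\a}$, with $m_{2\a}=0$ if $2\a\notin\Sigma$. See \cite{Ch} and
\cite[Sections 1 and 2]{Opdam}; the root system and multiplicities of \cite{Opdam} are $R=2\Sigma$
and $k_{2\a}=m_\a/2$. By commutativity, $\xi\mapsto T_\xi$ extends to a homomorphism $p\mapsto T_p$
on the algebra $\polya$ of polynomial functions on $\fa_\C^*$. As for any finite linear group,
$\polya$ is a finitely generated module over the invariants $\polya^W$, and the invariants separate
the $W$-orbits in $\fa_\C^*$.

\subsection{The hypergeometric functions}
The following existence theorem serves as the definition of the functions we study; see
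\cite[Section 3, in particular Theorem 3.15]{Opdam}.

\begin{Thm}[Heckman, Opdam]\label{thm:exist}
For each $\l\in\fa_\C^*$ there is a unique analytic function $G_\l$ on $\fa$ such that
$G_\l(0)=1$ and $T_\xi G_\l=\l(\xi)G_\l$ for all $\xi\in\fa$. For fixed $x$, the function
$\l\mapsto G_\l(x)$ is entire. The average
\begin{equation}\label{eq:average}
\varphi_\l(x)=\frac1{|W|}\sum_{w\in W}G_\l(wx)
\end{equation}
is the unique $W$-invariant analytic function such that $\varphi_\l(0)=1$ and
$T_q\varphi_\l=q(\l)\varphi_\l$ for all $q\in\polya^W$. In particular, $\varphi_{w\l}=\varphi_\l$
for all $w\in W$.
\end{Thm}

\section{Integration by parts for the Cherednik operators}

We begin with the identity on which the proof rests. For $\sigma=0$ it is a form of the known
formula for the adjoint of $T_\xi$; cf. \cite[Section 7]{Opdam}.

\begin{Lemma}\label{lemma:parts}
Let $\sigma\in\fa^*$ and $\xi\in\fa$, and let $h$ be a real $W$-invariant Lipschitz function with
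compact support. For $f,g\in C^\infty(\fa)$ put $u=e^{-\sigma/2}f$ and $v=e^{-\sigma/2}g$. Then
\begin{multline}\label{eq:parts}
\int\big((T_\xi f)\,\overline g+f\,\overline{T_\xi g}\big)\,e^{-\sigma}h\,d\mu\\
=\int\big(\sigma(\xi)h-\partial_\xi h\big)\,u\overline v\,d\mu
-\sum_{\a\in\Sigma^+}m_\a\a(\xi)\int\kappa_\a\,(r_\a u)\,\overline v\,h\,d\mu\,,
\end{multline}
where
\[
\kappa_\a=\frac{\sinh\big((1-\sigma_\a)\a\big)}{\sinh\a}\,.
\]
\end{Lemma}

\begin{proof}
Off the root hyperplanes we have
\[
\frac1{1-e^{-2\a}}=\frac{1+\coth\a}2=\frac{e^\a}{2\sinh\a}\,,\qquad
\partial_\xi\mu=\mu\sum_{\a\in\Sigma^+}m_\a\a(\xi)\coth\a\,.
\]
Hence (\ref{eq:T}) gives
\[
\big((T_\xi f)\,\overline g+f\,\overline{T_\xi g}\big)\mu
=\partial_\xi(f\overline g\mu)-\sum_{\a\in\Sigma^+}m_\a\a(\xi)\,\frac{e^\a}{2\sinh\a}\,
\big((r_\a f)\,\overline g+f\,\overline{r_\a g}\big)\mu\,.
\]
Since $m_\a>0$, each $\mu/\sinh\a$ is locally integrable, and the continuous function $\mu$ belongs
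to the Sobolev space $W^{1,1}_{\rm loc}$. We may therefore multiply by $e^{-\sigma}h$, integrate term
by term, and integrate the first term by parts. This gives the first integral on the right of
(\ref{eq:parts}). As $r_\a\sigma=\sigma-2\sigma_\a\a$, the integral belonging to the root $\a$ is
\[
\int\frac{e^{(1-\sigma_\a)\a}}{2\sinh\a}\,\big((r_\a u)\,\overline v+u\,\overline{r_\a v}\big)\,h\,d\mu\,.
\]
Substituting $r_\a x$ for $x$ in the second summand turns this into
$\int\kappa_\a\,(r_\a u)\,\overline v\,h\,d\mu$.
\end{proof}

The function $\omega(x)=\sum_{\a\in\Sigma^+}m_\a|\a(x)|$ is a $W$-invariant norm on $\fa$, and
\begin{equation}\label{eq:omega}
\mu(x)\leq e^{\omega(x)}\,,\qquad|\rho(x)|\leq\tfrac12\,\omega(x)\,.
\end{equation}

\begin{Def}
We denote by $\E$ the space of all $f\in C^\infty(\fa)$ such that
$\int|f|^2e^{-s\omega}\,d\mu<\infty$ for every $s>1$.
\end{Def}

The vector space $\E$ is stable under $W$, and by (\ref{eq:omega}) it contains all bounded smooth
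functions. The next lemma is the usual Caccioppoli argument, applied to Cherednik operators. Let
$\xi_1,\dots,\xi_l$ be an orthonormal basis of $\fa$.

\begin{Lemma}\label{lemma:stable}
Suppose that $f\in\E$ and $\sum_jT_{\xi_j}^2f=cf$ for some $c\in\C$. Then $T_\xi f\in\E$ for all
$\xi\in\fa$.
\end{Lemma}

\begin{proof}
Fix $s>1$. For $t>0$ let $\eta=\max(e^{-s\omega/2}-t,0)$ and
$X=\big(\sum_j\|\eta\,T_{\xi_j}f\|^2\big)^{1/2}$. The number $X$ is finite because $\eta$ has compact
support. Apply Lemma \ref{lemma:parts} with $\sigma=0$ (so that $\kappa_\a=1$), $h=\eta^2$,
$\xi=\xi_j$ and $g=T_{\xi_j}f$. Summing over $j$, we get
\[
X^2=-\overline c\,\|\eta f\|^2-\sum_j\int\Big(2(\partial_{\xi_j}\eta)f
+\eta\sum_{\a\in\Sigma^+}m_\a\a(\xi_j)\,r_\a f\Big)\,\eta\,\overline{T_{\xi_j}f}\,d\mu\,.
\]
Both $\eta$ and $|\nabla\eta|$ are bounded by a fixed multiple of $e^{-s\omega/2}$, and $f$ and
$r_\a f$ lie in $\E$. By the Cauchy--Schwarz inequality, $X^2\leq C(1+X)$ with $C$ independent of
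$t$. So $X$ stays bounded as $t\downarrow0$, and monotone convergence gives
$\int|T_{\xi_j}f|^2e^{-s\omega}\,d\mu<\infty$ for every $j$.
\end{proof}

\section{Estimates of the nonsymmetric hypergeometric functions}

We first bound the joint eigenfunctions from above. The argument is Schapira's maximum principle
\cite[Proposition 3.1]{Sch}, which refines earlier estimates of de Jeu and Opdam; see also
\cite[Lemma 2.8]{La}.

\begin{Lemma}\label{lemma:max}
Let $\l\in\fa_\C^*$, and let $f\in C^\infty(\fa)$ satisfy $T_\xi f=\l(\xi)f$ for all $\xi\in\fa$.
Then
\[
|f(x)|\leq|f(0)|\,e^{|\Re\l+\rho|\,|x|}\,,\qquad x\in\fa\,.
\]
Moreover, $f=f(0)G_\l$.
\end{Lemma}

\begin{proof}
Let $K>|\Re\l+\rho|$. For the estimate it suffices to show that, on any closed ball centered at
$0$, the function $y\mapsto e^{-K|y|}|f(y)|$ cannot attain a positive maximum at a point $x\neq0$.
Suppose that it does, and rescale $f$ so that $f(x)=1$. Comparing $x$ with the points $tx$,
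$0\leq t\leq1$, gives $\Re\,(\partial_xf)(x)\geq K|x|$. Comparing $x$ with $r_\a x$ gives
$|f(r_\a x)|\leq1$. On the other hand, the eigenvalue equation with $\xi=x$ reads
\[
(\partial_xf)(x)=(\l+\rho)(x)-\sum_{\a\in\Sigma^+,\ \a(x)\neq0}
\frac{m_\a\,\a(x)}{1-e^{-2\a(x)}}\,\big(1-f(r_\a x)\big)\,.
\]
The fractions are positive, so $\Re\,(\partial_xf)(x)\leq(\Re\l+\rho)(x)<K|x|$, a contradiction.
The last assertion follows by applying the estimate to $f-f(0)G_\l$.
\end{proof}

As a consequence we recover the standard intertwining relation; cf. \cite{Opdam} and
\cite[Section 3]{Br}.

\begin{Cor}\label{cor:inter}
For $\l\in\fa_\C^*$ and $\a\in\Pi$ we have
$(\l_\a+\rho_\a)\,G_{r_\a\l}=\l_\a\,r_\a G_\l+\rho_\a\,G_\l$.
\end{Cor}

\begin{proof}
Call the right-hand side $f$. Then $f(0)=\l_\a+\rho_\a$, and (\ref{eq:Hecke}) gives
\[
T_\xi f=\l_\a\,(r_\a\l)(\xi)\,r_\a G_\l+\rho_\a\big(\l(\xi)-2\l_\a\a(\xi)\big)G_\l=(r_\a\l)(\xi)\,f\,.
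\]
Now apply Lemma \ref{lemma:max}.
\end{proof}

The following proposition takes the place of the asymptotic analysis.

\begin{Prop}\label{prop:key}
Let $\l\in\fa_\C^*$. If $G_\l\in\E$, then $\Re\l(\xi)\geq-\rho(\xi)$ for all
$\xi\in\overline{\fa^+}$.
\end{Prop}

\begin{proof}
Let $\eps>0$ be so small that $\sigma=\eps\rho$ satisfies $\sigma_\a\leq1$ for all $\a\in\Sigma^+$,
and let $\tau=\min_{\a\in\Sigma^+}\sigma_\a>0$. Put
\[
u=e^{-\sigma/2}G_\l\,,\qquad h=\prod_{\a\in\Sigma^+}\big(\cosh(\tau\a)\big)^{-(1+\eps)m_\a/\tau}\,.
\]
The function $h$ is $W$-invariant, $h\leq Ce^{-(1+\eps)\omega}$, and
\begin{equation}\label{eq:dh}
-\partial_\xi h=(1+\eps)\,h\sum_{\a\in\Sigma^+}m_\a\a(\xi)\tanh(\tau\a)\,.
\end{equation}
By (\ref{eq:omega}) we have $e^{-\sigma}h\leq Ce^{-(1+\eps/2)\omega}$. Hence $N=\int|u|^2h\,d\mu$ is
finite. It is positive because $G_\l(0)=1$.

For $a\geq0$, the addition formula for $\sinh$ gives
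$\sinh a\geq\sinh\big((1-\sigma_\a)a\big)\cosh(\sigma_\a a)$. Since $\kappa_\a$ is an even function
of $\a$, it follows that
\[
0\leq\kappa_\a\leq\frac1{\cosh(\tau\a)}\,.
\]
Moreover $2|u|\,|r_\a u|\leq e^{\tau\a}|u|^2+e^{-\tau\a}|r_\a u|^2$, and $r_\a$ interchanges the two
terms on the right. Therefore
\begin{equation}\label{eq:absorb}
\int\kappa_\a\,|r_\a u|\,|u|\,h\,d\mu\leq\int\frac{e^{\tau\a}}{\cosh(\tau\a)}\,|u|^2h\,d\mu
=\int\big(1+\tanh(\tau\a)\big)|u|^2h\,d\mu\,.
\end{equation}

Apply Lemma \ref{lemma:parts} to $f=g=G_\l$ with the weight $\max(h-t,0)$, and let $t\downarrow0$.
By (\ref{eq:dh}), (\ref{eq:absorb}) and dominated convergence, (\ref{eq:parts}) holds for $h$ itself.
Its left-hand side is $2N\Re\l(\xi)$. Since $\a(\xi)\geq0$ for all $\a\in\Sigma^+$, inserting
(\ref{eq:dh}) and (\ref{eq:absorb}) in its right-hand side gives
\begin{align*}
2N\Re\l(\xi)&\geq\eps\rho(\xi)N+\sum_{\a\in\Sigma^+}m_\a\a(\xi)
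\int\Big((1+\eps)\tanh(\tau\a)-\big(1+\tanh(\tau\a)\big)\Big)|u|^2h\,d\mu\\
&\geq\eps\rho(\xi)N-(1+\eps)N\sum_{\a\in\Sigma^+}m_\a\a(\xi)=-(2+\eps)\rho(\xi)N\,.
\end{align*}
Divide by $2N$ and let $\eps\downarrow0$.
\end{proof}

\begin{Rem}
The factor $e^{-\sigma}$ is what makes the estimate sharp. For $\sigma=0$ one has $\kappa_\a=1$, and
the same computation gives only $\Re\l(\xi)\geq-2\rho(\xi)$. For $\sigma=\eps\rho$ the function
$\kappa_\a$ decays. This permits the unequal splitting in (\ref{eq:absorb}), whose term
$\tanh(\tau\a)$ cancels the derivative of the weight up to $O(\eps)$. Equality holds in the
proposition for $G_{-\rho}\equiv1$.
\end{Rem}

\section{Bounded hypergeometric functions}

\begin{Thm}[{\cite[Theorem 4.2]{NPP}}]\label{thm:bdd}
For $\l\in\fa_\C^*$ the following conditions are equivalent.
\begin{enumerate}
\item $\l\in C(\rho)+i\fa^*$.
\item $|\varphi_\l(x)|\leq1$ for all $x\in\fa$.
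\item $\varphi_\l$ is bounded on $\fa$.
\end{enumerate}
\end{Thm}

\begin{proof}
We first show that (a) implies (b). Fix $x\in\fa$ and, for $\theta\in\fa^*$, set
$M(\theta)=\sup_{\zeta\in\fa^*}|\varphi_{\theta+i\zeta}(x)|$. By (\ref{eq:average}) and Lemma
\ref{lemma:max},
\[
M(\theta)\leq e^{|\theta+\rho|\,|x|}\,.
\]
So for $\theta_0,\theta_1,\zeta\in\fa^*$ the entire function
$z\mapsto\varphi_{(1-z)\theta_0+z\theta_1+i\zeta}(x)$ is bounded on the strip $0\leq\Re z\leq1$. On
the two boundary lines its modulus is at most $M(\theta_0)$ and $M(\theta_1)$. By the three lines
theorem, the set $\{\theta:M(\theta)\leq1\}$ is convex. This set contains $-\rho$, and it is
$W$-invariant because $\varphi_{w\l}=\varphi_\l$. Hence it contains $C(\rho)$.

Clearly (b) implies (c). Assume now (c), so that $\varphi_\l\in\E$, and consider
\[
V=\{T_p\varphi_\l:p\in\polya\}\,.
\]
For $q\in\polya^W$, the operator $T_q$ acts on $V$ as the scalar $q(\l)$. This has two consequences.
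First, $V$ is finite dimensional, since $\polya$ is a finitely generated $\polya^W$-module. Second,
$\sum_jT_{\xi_j}^2$ acts on $V$ as the scalar $\inner\l\l$, so Lemma \ref{lemma:stable} and induction
on $\deg p$ give $V\subset\E$.

As $V\neq0$, the commuting operators $T_\xi$ have a common eigenvector $f\neq0$ in $V$, say
$T_\xi f=\nu(\xi)f$ with $\nu\in\fa_\C^*$. Then $q(\nu)=q(\l)$ for all $q\in\polya^W$, so
$\nu\in W\l$. By Lemma \ref{lemma:max}, $f$ is a nonzero multiple of $G_\nu$. Thus the finite set
\[
\{\nu\in W\l:G_\nu\in\E\}
\]
is not empty. Choose $\nu$ in this set with $\inner{\Re\nu}\rho$ minimal. Suppose that
$\Re\nu_\a>0$ for some $\a\in\Pi$. Then $\nu_\a+\rho_\a\neq0$, so $G_{r_\a\nu}\in\E$ by Corollary
\ref{cor:inter}. This contradicts minimality, because
\[
\inner{\Re(r_\a\nu)}\rho=\inner{\Re\nu}\rho-2(\Re\nu_\a)\inner\a\rho<\inner{\Re\nu}\rho\,.
\]
Hence $\theta=-\Re\nu$ lies in $\overline{(\fa^*)^+}$. By Proposition \ref{prop:key},
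$\theta(\xi)\leq\rho(\xi)$ for all $\xi\in\overline{\fa^+}$, so $\theta\in C(\rho)$ by
(\ref{eq:hull}). Since $\Re\l\in-W\theta$, we conclude that $\Re\l\in C(\rho)$, which is (a).
\end{proof}

\begin{Rem}\label{rem:credit}
The proof that (a) implies (b) is a variant of the one in \cite{NPP}, where the maximum modulus
principle and Schapira's inequality $|\varphi_\l|\leq\varphi_{\Re\l}$ reduce the bound to the
vertices of $C(\rho)$. A related Phragm\'en--Lindel\"of argument appears in
\cite[Theorem 3.3]{RKV}. In the converse, obtaining a function $G_\nu$ by applying Cherednik operators
to $\varphi_\l$ is an idea from Opdam's construction \cite{Opdam}. Brennecken \cite{Br} already used
the intertwining relation to move bounds along a $W$-orbit, in order to prove that $G_\l$ is bounded
for $\l$ in the tube. Exponentially weighted $L^2$ identities are a classical tool for the study of
eigenfunctions; see \cite{Ag}. What appears to be new is the choice of weight and the estimate in
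Proposition \ref{prop:key}, together with their use to prove that (c) implies (a).
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic
equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{Br} D. Brennecken, \emph{Boundedness of the Cherednik kernel and its limit transition from
type BC to type A}, arXiv:2410.06562 (2024).

\bibitem{Ch} I. Cherednik, \emph{A unification of Knizhnik--Zamolodchikov and Dunkl operators via
affine Hecke algebras}, Invent. Math. 106 (1991), 411--431.

\bibitem{HO} G. J. Heckman and E. M. Opdam, \emph{Root systems and hypergeometric functions I},
Compositio Math. 64 (1987), 329--352.

\bibitem{HeJo} S. Helgason and K. Johnson, \emph{The bounded spherical functions on symmetric
spaces}, Adv. Math. 3 (1969), 586--593.

\bibitem{La} L. Langen, \emph{Kostant convexity and Harish-Chandra integral formula for the
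Cherednik--Opdam kernel}, arXiv:2612.22427 (2026).

\bibitem{MS} C. McSwiggen and S. Sahi, \emph{The Opdam--Cherednik kernel is the Laplace transform of
a positive measure}, arXiv:2606.15185 (2026).

\bibitem{NPP} E. K. Narayanan, A. Pasquale and S. Pusti, \emph{Asymptotics of Harish-Chandra
expansions, bounded hypergeometric functions associated with root systems, and applications},
Adv. Math. 252 (2014), 227--259; arXiv:1201.3891.

\bibitem{Opdam} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke
algebras}, Acta Math. 175 (1995), 75--121.

\bibitem{Ro} M. R\"osler, \emph{Positive convolution structure for a class of Heckman--Opdam
hypergeometric functions of type BC}, J. Funct. Anal. 258 (2010), 2779--2800.

\bibitem{RKV} M. R\"osler, T. Koornwinder and M. Voit, \emph{Limit transition between hypergeometric
functions of type BC and type A}, Compositio Math. 149 (2013), 1381--1400.

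\bibitem{Sch} B. Schapira, \emph{Contributions to the hypergeometric function theory of Heckman and
Opdam: sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. 18 (2008), 222--250.

\end{thebibliography}

\end{document}
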